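# A short proof of Tate–Nakayama duality and geometrization for the global extended Kottwitz set

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dillery proved a Tate–Nakayama duality for the product of the Kottwitz and Kaletha gerbes over a global function field, and geometrized its cohomology by a v-stack. We give short proofs of both theorems, for every connected reductive group. The main step is to construct, using Hilbert 90 and Brauer invariants, central classes that cancel the action of the Kaletha band.

## 1. Introduction

Let $F=\mathbb F_q(C)$ be a global function field and $G$ a connected reductive $F$-group. Let $\mathcal K=\mathrm{Kott}_F$ be Kottwitz's gerbe, with band $\mathbb D$. Let $\mathcal R=\mathrm{Kal}_F$ be the rigid gerbe, with band $P$.

The *extended Kottwitz set* $B_e(G)$ is the set of classes of $G$-torsors on $\mathcal K\times_F\mathcal R$ on which $P$ acts centrally. A class is *basic* if $\mathbb D$ also acts centrally. We prove the two main theorems of [D26], Theorems 1.1 and 1.2 there. The remaining notation is recalled below.

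**Theorem A.**

1. Every class in $H^1(F,G_{\rm ad})$ lifts to $B_e(G_{\rm sc})_{\rm bas}$, hence to $B_e(G)_{\rm bas}$.
2. There is a natural map $\kappa:B_e(G)\to\pi_1(G)^e_\Gamma$ which is bijective on basic classes. It restricts to the Tate–Nakayama isomorphisms for $B(G)_{\rm bas}$ and $H^1(\mathcal R,G)_{\rm bas}$. Under localization it is compatible with Fargues's local isomorphism.
3. Granting the refined local Langlands correspondence, the localizations of a class as in (1) define a pairing $\mathcal S_\phi\times\Pi_\phi\to\mathbb C$. Each function $\langle-,\pi\rangle$ is the character of a finite-dimensional representation of $\mathcal S_\phi$.

**Theorem B.** The functor $\mathrm{Bun}^e_{G,F}$ is a small v-stack over $\overline{\mathbb F}_q$, with the following properties.

1. The isomorphism classes in $\mathrm{Bun}^e_{G,F}(\operatorname{Spd}\overline{\mathbb F}_q)$ are in canonical bijection with $B_e(G)$.
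2. The semistable locus is $\bigsqcup_{b\in B_e(G)_{\rm bas}}\mathrm{Bun}^{e,b}_{G,F}$. Each summand is open and isomorphic to $*/\underline{G_b(F)}$.
3. There is a canonical localization map $\mathrm{Bun}^e_{G,F}\to\prod'_v\mathrm{Bun}^e_{G,F_v}$.

### Previous results

For $\mathcal K$ alone, the duality is due to Kottwitz [Kot] and the geometry to Li-Huerta [LH]. The rigid gerbes and their duality are due to Kaletha [Ka16, Ka18a], and over function fields to Dillery [D23, D25]. Fargues [Far] introduced the local extended set and stack; see also [DE]. Kang [Kan] recently recovered Fargues's parametrization in characteristic zero, using abelianization and Kaletha's duality. The only earlier proof of Theorems A and B that I know is that of [D26], completed in [LH, Appendix C].

### What is new

The statements are Dillery's. The contribution here is the proof.

| Step | In [D26] | Here |
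|---|---|---|
| Tori | $H^2$-vanishing on gerbes, a Tannakian model of $\mathcal K\times\mathcal R$, the Kaletha–Taïbi torus, resolutions | Hilbert 90 and the cancellation of two local invariants |
| Reductive groups | Reduction of two classes to a common maximal torus, passage to the quasi-split form | Embed the centre in a torus, then translate |
| Compatibilities | Explicit formulas and diagram chases | $B(T)$ has no nonzero divisible subgroup |
| The stack | Canonical gerbes $\mathrm{Kal}_{F,\Sigma}$, built from duality for complexes of tori with restricted ramification; a separate v-descent argument | Spread out finite gerbes; v-descent is inherited |

We use no result of [D26] or [LH, Appendix C]. We use the defining properties of the two gerbes, and the theorems of Kottwitz and Li-Huerta. Those two theorems do not involve $\mathcal R$, and [D26] quotes them too. The duality theorems of [D25] and [Far] enter only when we identify our map with theirs. We do not construct the gerbes $\mathrm{Kal}_{F,\Sigma}$, since Theorems A and B do not need them.

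Several ideas have precedents. The cancellation of invariants underlies the comparison of gerbes in [Ka18b, KT] and Fargues's root gerbe. Enlarging the centre to a torus is a standard device, used for instance in [Ka18b]. Decomposing the stack by twisting is due to Fargues locally and Dillery globally.

## 2. Notation and inputs

Throughout, $k$ is $F$ or a completion $F_v$. When both occur, local objects carry a subscript $v$. Reductive groups are connected, and centres are scheme-theoretic.

### Linear algebra

Let $V_E$ be the set of places of a global field $E$. The gerbe $\mathcal R$ depends on a choice of lifts $\dot v$ to $F^s$ of the places $v$ of $F$. These are chosen so that each element of each finite group $\mathrm{Gal}(E/F)$ fixes some $\dot v|_E$.

For $E/k$ finite Galois, put
$$L=\mathbb Z[V_F]_0,\quad X_E=\mathbb Z[V_E]_0\quad(k=F),\qquad\qquad L=X_E=\mathbb Z\quad(k=F_v).$$
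The subscript $0$ means that the coefficients sum to zero. Globally, $v\mapsto\dot v|_E$ embeds $L$ in $X_E$, and $m_v$ denotes the $v$-th coefficient of an element $m\in M\otimes L$.

For a finitely generated Galois module $M$ split by $E$, set
$$A(M)=(M\otimes X_E)_{\mathrm{Gal}(E/k)}.$$
This group is independent of $E$ [Kot, §1.4]. Let $j:M\otimes L\to A(M)$ be the natural map.

**Lemma 1.** (a) The map $j$ is surjective. (b) If $Y$ is a lattice, every homomorphism from a divisible group to $A(Y)$ is zero.

*Proof.* (a) This is observed in [KT, §2.4]. Only $k=F$ needs proof. Modulo $M\otimes L$, the group $M\otimes X_E$ is generated by the elements $m([\sigma\dot v]-[\dot u])$, where we may take $\dot u$ fixed by $\sigma$. In the coinvariants, such an element equals $(\sigma^{-1}m)([\dot v]-[\dot u])$.

(b) The norm maps $A(Y)$ to the free abelian group $Y\otimes X_E$, with kernel killed by $[E:k]$. ∎

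### Torsors on gerbes

For $b\in B_e(G)$, the band $P$ acts through a homomorphism $\lambda_b\in\mathrm{Hom}_k(P,Z(G))$, which we call the *weight* of $b$. If $b$ is basic, $\mathbb D$ likewise acts through $\nu_b\in\mathrm{Hom}_k(\mathbb D,Z(G))$. We use three formal facts [Gir].

**Descent.** A torsor on a gerbe on which the band acts trivially is the same as a torsor on the base. Thus $B(G)=H^1(\mathcal K,G)$ is the set of classes of weight $0$. Similarly, $H^1(\mathcal R,G)_{\rm bas}$ is the set of basic classes with $\nu_b=0$.

**Twisting.** If $b$ is basic, $\underline{\rm Aut}(b)$ descends to an inner form $G_b$ of $G$. The functor $\underline{\rm Isom}(b,-)$ is an equivalence from $G$-torsors to $G_b$-torsors. It subtracts $\lambda_b$ from weights and matches the basic classes on the two sides.

**Inflation–restriction.** For a torus $T$, the sequence
$$0\to H^1(k,T)\to B_e(T)\xrightarrow{(\nu,\lambda)}\mathrm{Hom}_k(\mathbb D\times P,T)\to H^2(k,T)\tag{1}$$
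is exact. The last map sends $(\nu,\lambda)$ to $\nu_*[\mathcal K]+\lambda_*[\mathcal R]$.

### The two gerbes

**(K)** [Kot, §§1.2–1.4, 7, 11, 13, 15]. The group $X^*(\mathbb D)=\varinjlim X_E$ is a $\mathbb Q$-vector space. There is a natural map
$$\kappa_0:B(G)\to A(\pi_1G),$$
which is bijective on basic classes and is a group isomorphism for tori. Under $\kappa_0$, localization along $\mathcal K_v\to\mathcal K\otimes F_v$ corresponds to $j(m)\mapsto j(m_v)$.

Over $F_v$ we have $X^*(\mathbb D)=\mathbb Q$, and $\nu_b=\kappa_0(b)$ for $b\in B(\mathbb G_m)$. For $r\in\mathbb Q$, the Brauer class $r_*[\mathcal K_v]$ has invariant $r$ modulo $\mathbb Z$.

**(R)** [D23, §3], [D25, Lemma 3.10, §§3.4, 4.1]. For $Z$ of multiplicative type and of finite type, put $Z^\vee=\mathrm{Hom}(X^*(Z),\mathbb Q/\mathbb Z)$. Then, naturally in $Z$,
$$\mathrm{Hom}_k(P,Z)=Z^\vee\otimes L.$$
(The references treat finite $Z$. The general case follows because $P$ is profinite.) There is a morphism $\ell_v:\mathcal R_v\to\mathcal R\otimes F_v$ inducing $\lambda\mapsto\lambda_v$ on these groups. It is unique up to isomorphism, since $H^1(F_v,P)=0$.

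The local gerbe has class $-1\in H^2(F_v,P_v)=\widehat{\mathbb Z}$. That is, for $r\in\mathbb Q/\mathbb Z=\mathrm{Hom}_{F_v}(P_v,\mathbb G_m)$, the Brauer class $r_*[\mathcal R_v]$ has invariant $-r$.

## 3. Lifting weights for tori

Let $T$ be a $k$-torus and $Y=X_*(T)$. Since $T^\vee=Y_{\mathbb Q}/Y$, reduction is a surjection
$$Y_{\mathbb Q}\otimes L\to\mathrm{Hom}_k(P,T),\qquad y\mapsto\bar y,$$
with kernel $Y\otimes L$. On this kernel we have the map $\beta=\kappa_0^{-1}\circ j:Y\otimes L\to B(T)$.

**Proposition 2.** There is a unique homomorphism $\theta:Y_{\mathbb Q}\otimes L\to B_e(T)$ such that $\theta(y)$ has weight $\bar y$. It extends $\beta$, is natural in $T$, and satisfies $\theta(y)_v=\theta(y_v)$.

*Proof.* Two homomorphisms from a divisible group to $B_e(T)$ with the same weights differ by a homomorphism to $B(T)\cong A(Y)$. They are therefore equal, by Lemma 1(b). This gives uniqueness, naturality and compatibility with localization. It remains to construct a $\theta$ extending $\beta$.

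Suppose first that $T=(\mathrm{Res}_{E/k}\mathbb G_m)^d$. Let
$$n:Y_{\mathbb Q}\otimes L\to\mathrm{Hom}_k(\mathbb D,T)$$
be the $\mathbb Q$-linear extension of $y\mapsto\nu_{\beta(y)}$. Consider the class
$$o(y)=n(y)_*[\mathcal K]+\bar y_*[\mathcal R]\in H^2(k,T)=\mathrm{Br}(E)^d.$$
Localize it at $v$ (if $k=F$) and push it out along a character $\chi$ of $T$ defined over $F_v$. Put $r=\langle\chi,y_v\rangle\in\mathbb Q$. By (K) and (R), the result is $r_*[\mathcal K_v]+\bar r_*[\mathcal R_v]$, whose invariant is $r-r=0$.

Take for $\chi$ the norm $N_{E_w/F_v}$ on one factor. It induces corestriction, which preserves local invariants. So all local invariants of $o(y)$ vanish, and $o(y)=0$ by the Brauer–Hasse–Noether theorem.

By Hilbert 90, $H^1(k,T)=0$. Hence (1) gives a unique class $\theta(y)$ with $(\nu,\lambda)=(n(y),\bar y)$. This uniqueness shows that $\theta$ is additive and extends $\beta$.

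For general $T$, split by $E$, put $T'=\mathrm{Res}_{E/k}T_E$. The norm $N:T'\to T$ is surjective on cocharacters. Choose any additive section $s:Y\to X_*(T')$, not necessarily Galois equivariant, and set
$$\theta_T=N\circ\theta_{T'}\circ s.$$
Weights and $\beta$ are natural for $N$, and $Ns=1$. So $\theta_T$ has the required weights and extends $\beta$. ∎

## 4. Reductive groups

A *pair* $(G,Z)$ is a reductive $k$-group together with a central subgroup scheme. Morphisms of pairs carry the first subgroup into the second. Let $B^Z(G)\subset B_e(G)$ be the set of classes whose weight takes values in $Z$.

Put $M=\pi_1(G)$. For a maximal torus $T$ with coroots $\Phi^\vee$, put
$$M^Z=\{y\in X_*(T)_{\mathbb Q}:\langle\chi,y\rangle\in\mathbb Z\text{ for all }\chi\in X^*(T/Z)\}\big/\mathbb Z\Phi^\vee .$$
This is the direct limit of the groups $\pi_1(G/Z_0)$ over finite $Z_0\subset Z$, so it is functorial in the pair. It contains $M$, with quotient $Z^\vee$.

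Define $A^Z(G)$ to be the pushout of
$$A(M)\xleftarrow{\ j\ }M\otimes L\hookrightarrow M^Z\otimes L.$$
There is an exact sequence
$$0\to A(M)\to A^Z(G)\to Z^\vee\otimes L\to0,\tag{2}$$
and we call its last map the *weight* as well. By Lemma 1(a), every element of $A^Z(G)$ is the class $[m]$ of some $m\in M^Z\otimes L$. Localization sends $[m]$ to $[m_v]$.

For $Z=Z(G)$ we write $M^e$ and $A_e(G)$. If $I$ is the augmentation ideal, then
$$A_e(G)=\frac{M[V_E]_0+M^e[\dot V]_0}{I\cdot M[V_E]_0}\quad(k=F),\qquad\qquad A_e(G)=M^e/IM\quad(k=F_v).$$
These are the groups $\pi_1(G)^e_\Gamma$ of Dillery and Fargues. (Dillery writes $V_{F^s}$. As in [Kot], we take coinvariants at a finite level $E$.)

**Theorem 3.** For each pair there is a weight-preserving map $\kappa:B^Z(G)\to A^Z(G)$ which extends $\kappa_0$ and is bijective on basic classes. It is natural in the pair, commutes with localization, and is additive when $G=Z$ is a torus.

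*Proof.* **Step 1: $Z$ is a torus.** Put $Y=X_*(Z)$. The natural map $Y_{\mathbb Q}\to M^Z$ gives each $y\in Y_{\mathbb Q}\otimes L$ a class $[y]\in A^Z(G)$. The multiplication $Z\times G\to G$ makes the group $B_e(Z)$ act on $B^Z(G)$. This action adds weights and preserves basic classes.

Every weight has the form $\bar y$. Multiplication by $\theta(y)$ is a bijection from $B(G)$ onto the classes of weight $\bar y$. Addition of $[y]$ is a bijection from $A(M)$ onto the elements of weight $\bar y$. Define
$$\kappa(\theta(y)\cdot c)=[y]+\kappa_0(c),\qquad c\in B(G).$$
Two choices of $y$ differ by some $y'\in Y\otimes L$. Since $\theta(y')=\beta(y')$, naturality of $\kappa_0$ for $Z\times G\to G$ gives $\kappa_0(\theta(y')\cdot c)=[y']+\kappa_0(c)$. So $\kappa$ is well defined. For these pairs, every assertion now follows from (K) and Proposition 2.

**Step 2: enlarging $Z$.** A *hull* of $(G,Z)$ consists of a finite Galois extension $E/k$ splitting $G$ and an exact sequence
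$$1\to Z\to Z'\to J\to1,$$
where $Z'$ and $J$ are tori split by $E$ and $X_*(J)$ is free over $\mathbb Z[\mathrm{Gal}(E/k)]$.

A hull exists for every $E$ that splits a maximal torus $T$. Indeed, let $J=\mathrm{Res}_{E/k}(T/Z)_E$. The norm $J\to T/Z$ is surjective on cocharacters, so its kernel is a torus. Hence $Z'=T\times_{T/Z}J$ is a torus, and it gives a hull.

Given a hull, put $G'=(G\times Z')/Z$, with $Z$ embedded antidiagonally. Then $1\to G\to G'\to J\to1$ is exact, and so is
$$0\to M\to\pi_1(G')\to X_*(J)\to0.\tag{3}$$
By freeness, (3) splits as a sequence of Galois modules, so it stays exact after applying $A$. The sequence $0\to Z^\vee\to Z'^\vee\to J^\vee\to0$ is also exact. By (2), the complex
$$0\to A^Z(G)\to A^{Z'}(G')\to A_e(J)\to0\tag{4}$$
is therefore exact.

Let $b\in B^Z(G)$ have image $b'\in B^{Z'}(G')$. Step 1 applies to $(G',Z')$ and to $(J,J)$. Since $b'$ is trivial in $B_e(J)$, the element $\kappa(b')$ lies in $A^Z(G)$ by (4). Define $\kappa(b)=\kappa(b')$. This map preserves weights and extends $\kappa_0$. If $Z$ is a torus, it agrees with Step 1 by naturality.

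**Step 3: bijectivity.** Let $a\in A^Z(G)$. By Step 1, $a=\kappa(b')$ for a basic $b'\in B^{Z'}(G')$. The image of $b'$ in $B_e(J)$ has invariant $0$, so it is trivial. Hence $b'$ reduces to a $G$-torsor $b$. On $b$, the group $P$ acts through $Z'\cap G=Z$, and $\mathbb D$ acts centrally. So $b$ is a basic class in $B^Z(G)$ with $\kappa(b)=a$.

Now let $b_1,b_2$ be basic with $\kappa(b_1)=\kappa(b_2)$. They have the same weight, so $c=\underline{\rm Isom}(b_1,b_2)$ lies in $B(G_{b_1})_{\rm bas}$. By Step 1 we have $b_1'=b_2'$, so $c$ becomes trivial in $B(G'_{b_1})$. Inner twisting does not change (3), and $A(M)\to A(\pi_1G')$ is injective. Thus $\kappa_0(c)=0$. By (K) for $G_{b_1}$, the class $c$ is trivial, and $b_1=b_2$.

**Step 4: naturality.** Let $f:(G_1,Z_1)\to(G_2,Z_2)$ be a morphism, and take hulls with $E_1\supset E_2$. The pushout of $Z_1'$ along $Z_1\to Z_2'$ is a torus split by $E_1$, and is an extension of $J_1$ by $Z_2'$. This extension splits because $X_*(J_1)$ is free. So $Z_1\to Z_2'$ extends to $Z_1'$, and $f$ extends to a morphism $(G_1',Z_1')\to(G_2',Z_2')$. Step 1 now gives $\kappa\circ f=f\circ\kappa$.

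Taking $f=\mathrm{id}$ and comparing two hulls with a third shows that $\kappa$ is independent of the hull. Naturality follows. Finally, a hull over $F$ remains a hull over $F_v$, because a free module over a group ring is free over any subgroup. So compatibility with localization also follows from Step 1. ∎

## 5. Proof of Theorem A

### Inner forms

**Corollary 4.** A central isogeny $\tilde G\to G$ induces a surjection $B_e(\tilde G)_{\rm bas}\to B_e(G)_{\rm bas}$.

*Proof.* The group $M^e$ depends only on $X_*(T)_{\mathbb Q}$, the roots and the coroots, so it is the same for $\tilde G$ and $G$. Since $M^e\otimes L\to A_e(G)$ is surjective, so is $A_e(\tilde G)\to A_e(G)$. Apply Theorem 3. ∎

Since $B_e(G_{\rm ad})_{\rm bas}=H^1(F,G_{\rm ad})$, the isogeny $G_{\rm sc}\to G_{\rm ad}$ gives Theorem A(1).

### Comparison with the known isomorphisms

**Proposition 5.** Let $H(G)$ denote either $B_e(G)_{\rm bas}$ or $H^1(\mathcal R,G)_{\rm bas}$. Let $\kappa':H(G)\to A_e(G)$ be weight-preserving maps which are additive for tori and natural for homomorphisms carrying centre into centre. Then $\kappa'=\kappa$.

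*Proof.* By (2), the difference $\kappa'-\kappa$ takes values in $A(\pi_1G)$.

For a torus $T$, the group $B_e(T)\cong A_e(T)$ is a quotient of $Y_{\mathbb Q}\otimes L$, so it is divisible. The subgroup $H^1(\mathcal R,T)$ is the kernel of the map $\nu$ to a torsion-free group, so it is divisible too. Lemma 1(b) gives $\kappa'=\kappa$ for tori.

Let $T_0$ be the maximal central torus of $G$, and put $\tilde G=G_{\rm sc}\times T_0$. The projection $\tilde G\to T_0$ is an isomorphism on $\pi_1$, so $\kappa'=\kappa$ for $\tilde G$.

By Corollary 4, any $b\in H(G)$ lifts to a basic class $\tilde b$ for $\tilde G$. If $\nu_b=0$, then $\nu_{\tilde b}$ maps the protorus $\mathbb D$ into a finite group, so $\nu_{\tilde b}=0$. Thus $\tilde b\in H(\tilde G)$ in both cases, and naturality finishes the proof. ∎

The Tate–Nakayama isomorphism for $\mathcal R$ identifies $H^1(\mathcal R,G)_{\rm bas}$ with the torsion subgroup of $A_e(G)$ [D25, Theorems 4.4 and 4.11]. Fargues's isomorphism identifies $B_e(G_{F_v})_{\rm bas}$ with $A_e(G_{F_v})$ [Far, Proposition 9.7 and Théorème 9.12, read over $F_v$ as in D26]. Each is the natural extension, through maximal tori, of a weight-preserving group isomorphism for tori. By Proposition 5, both coincide with $\kappa$. Together with Theorem 3, this proves Theorem A(2).

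### The pairing

Let $G$ be quasi-split, with a Whittaker datum, and fix an inner form of $G$. Lift it to $b_{\rm sc}\in B_e(G_{\rm sc})_{\rm bas}$, with image $b\in B_e(G)_{\rm bas}$. Let $\phi$ be a discrete tempered parameter of the conjectural Langlands group.

Put $\widehat G^e=\varprojlim\widehat{G/Z_0}$, the limit over finite central $Z_0$. Its centre $\widehat Z$ has character group $M^e$. Let $S_v^+\subset\widehat G^e$ be the preimage of the centralizer of $\phi_v$. Then $\widehat Z\cap S_v^+$ is the preimage of $Z(\widehat G)^{\Gamma_v}$, and its character group is $A_e(G_{F_v})$.

The local correspondence assumed in Theorem A(3) is [D26, Conjecture 5.1]. To each member $\pi_v$ of the packet for $(\phi_v,b_v)$ it attaches a finite-dimensional representation $\rho_v$ of $S_v^+$, on which $\widehat Z\cap S_v^+$ acts by $\kappa(b_v)$. The global packet $\Pi_\phi$ consists of the $\pi=\bigotimes'\pi_v$ with $\rho_v$ trivial for almost all $v$.

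The finite group $\mathcal S_\phi$ consists of the elements of $\widehat G_{\rm ad}$ which centralize $\phi$ and lift to the centralizer of every $\phi_v$ in $\widehat G$. Its preimage $\tilde S\subset\widehat G^e$ therefore lies in every $\widehat Z\cdot S_v^+$.

Since $\pi_1(G_{\rm sc})=0$, we have $\kappa(b_{\rm sc})\in\pi_1(G_{\rm ad})\otimes L$. Let $m\in M^e\otimes L$ be its image. Theorem 3 gives $\kappa(b_v)=[m_v]$. So $\rho_v$ extends to a representation $\tilde\rho_v$ of $\widehat Z\cdot S_v^+$ on which $\widehat Z$ acts by $m_v$.

Almost all $\tilde\rho_v$ are trivial, and $\sum_vm_v=0$. Hence $\bigotimes_v\tilde\rho_v$ is a finite-dimensional representation of $\tilde S/\widehat Z=\mathcal S_\phi$. Its character is
$$\langle s,\pi\rangle=\prod_v m_v(z_v)^{-1}\operatorname{tr}\rho_v(\tilde s z_v),$$
for any lift $\tilde s\in\tilde S$ of $s$ and any $z_v\in\widehat Z$ with $\tilde sz_v\in S_v^+$. This is the pairing of [D26, §5.2], and Theorem A is proved. ∎

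## 6. Proof of Theorem B

### The functor

Let $S=\operatorname{Spa}(R,R^+)$ be affinoid perfectoid over $\overline{\mathbb F}_q$, with $q$-Frobenius $\varphi$. Let $U\subset C$ be a nonempty affine open.

Each of the spaces $U_S^{\rm an}$, $\operatorname{Spa}F_v\times S$ and $\operatorname{Spa}O_v\times S$ is an increasing union of sousperfectoid affinoids $\operatorname{Spa}(B_n,B_n^+)$. A $G$-bundle on such a space is the same as a compatible system of $G$-torsors on the schemes $\operatorname{Spec}B_n$; see [SW, §19.5] and [LH, §§1–2]. Likewise, a $G$-bundle on its product with a finite gerbe $\mathcal X$ is a compatible system of $G$-torsors on the stacks $\operatorname{Spec}B_n\times\mathcal X$. In particular, descent and twisting apply to these bundles.

Write $\mathcal R=\varprojlim\mathcal R_i$, where the bands $P_i$ are finite quotients of $P$. Each $\mathcal R_i$ is of finite presentation. So there are affine opens $U_0\supset U_1\supset\cdots$ such that $G$ extends to a reductive group over $U_0$, and $P_i$, $\mathcal R_i$ and $\mathcal R_i\to\mathcal R_{i-1}$ extend over $U_i$. Fix such models.

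For $U\subset U_i$, let $\mathrm{Bun}^{e,i}_{G,U}(S)$ be the groupoid of pairs $(\mathcal T,\ \mathcal T\cong\varphi^*\mathcal T)$. Here $\mathcal T$ is a $G$-bundle on $U_S^{\rm an}\times_U\mathcal R_i$ on which the band acts through a homomorphism $P_i\to Z(G)$ over $U_S^{\rm an}$. Set
$$\mathrm{Bun}^e_{G,F}(S)=\varinjlim_{i,\ U\subset U_i}\mathrm{Bun}^{e,i}_{G,U}(S).$$

Two models of a finitely presented object agree after shrinking $U$, so this colimit does not depend on the models. Dillery's functor [D26, §4.1] is this colimit for one choice of models, namely the finite quotients of his gerbes $\mathrm{Kal}_{F,\Sigma}$.

The same definition with $\operatorname{Spa}F_v\times S$ and $\mathcal R_v$ gives the local functor $\mathrm{Bun}^e_{G,F_v}$. Omitting the gerbe gives $\mathrm{Bun}_{G,F}$ and, over $\operatorname{Spa}O_v\times S$, the functor $\mathrm{Bun}_{G,O_v}$.

Each $b\in B_e(G)$ defines a point $\mathcal G_b\in\mathrm{Bun}^e_{G,F}(\operatorname{Spd}\overline{\mathbb F}_q)$, as follows. Representations of $\mathcal K$ are Drinfeld's isoshtukas [Iak], so there is a Frobenius-invariant morphism $\operatorname{Spec}(F\otimes\overline{\mathbb F}_q)\to\mathcal K$. The torsor $b$ lives on some $\mathcal K\times\mathcal R_i$, and pulls back to a Frobenius-equivariant torsor on $\mathcal R_i\otimes\overline{\mathbb F}_q$. Spread this out over some $U$, and pull it back to each $U_S^{\rm an}$.

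Let $\mathrm{Bun}^{e,b}_{G,F}$ be the locus of objects isomorphic to $\mathcal G_b$ at all geometric points. The band acts trivially on the adjoint vector bundle of any object, so this bundle descends to each Fargues–Fontaine curve $(\operatorname{Spa}F_v\times S)/\varphi$. The object is *semistable* if these vector bundles are semistable for all $v$ at all geometric points.

We use the following theorem about bundles without a gerbe.

**(H)** [LH, Theorems A–C, proved for all reductive groups in §§2 and 4]. For every reductive $F$-group $H$, the functor $\mathrm{Bun}_{H,F}$ is a small v-stack. The map $c\mapsto\mathcal G_c$ is a bijection from $B(H)$ to the isomorphism classes of its $\operatorname{Spd}\overline{\mathbb F}_q$-points. Its semistable locus is the disjoint union, over basic $c$, of the open substacks $\mathrm{Bun}^c_{H,F}\cong */\underline{H_c(F)}$.

### Decomposition by weight

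By Theorem 3 and (2), each $\lambda\in\mathrm{Hom}_F(P,Z(G))$ is the weight of a basic torsor $b_\lambda$. Put $G_\lambda=G_{b_\lambda}$.

**Proposition 6.** The functors $\underline{\rm Isom}(\mathcal G_{b_\lambda},-)$ give an equivalence
$$\mathrm{Bun}^e_{G,F}\ \cong\ \bigsqcup_\lambda\mathrm{Bun}_{G_\lambda,F},$$
where the coproduct is taken in v-stacks.

*Proof.* We first show that $\mathcal O(U_S^{\rm an})^{\varphi=1}$ is the ring of locally constant functions $|S|\to\mathcal O(U)$. By Noether normalization, $\mathcal O(U)$ is finite free over some $\mathbb F_q[t]$, so we may assume $U=\mathbb A^1$. A function on $U_S^{\rm an}$ is then an entire series $\sum r_nt^n$ over $R$. It is invariant exactly when $r_n^q=r_n$ for all $n$, that is, when each $r_n$ is a locally constant $\mathbb F_q$-valued function. For large $n$, the coefficient $r_n$ is topologically nilpotent, so $r_n=\lim_a r_n^{q^a}=0$. This proves the claim.

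By Cartier duality, $\mathcal H=\underline{\rm Hom}_U(P_i,Z(G))$ is finite étale over $U$. The weight of an object of $\mathrm{Bun}^{e,i}_{G,U}(S)$ is a $\varphi$-invariant point of the affine scheme $\mathcal H$ with values in $\mathcal O(U_S^{\rm an})$. By the claim, it is a locally constant function
$$|S|\to\mathcal H(U)=\mathrm{Hom}_F(P_i,Z(G)).$$
So an object over $S$ amounts to a finite partition $S=\bigsqcup S_\lambda$ into open and closed subsets, together with an object of constant weight $\lambda$ over each $S_\lambda$.

Fix $\lambda$. For $i$ large and $U$ small, both $\mathcal G_{b_\lambda}$ and the $\varphi$-equivariant identification of its automorphism group with $G_\lambda$ are defined at level $(i,U)$. Twisting identifies $\varphi$-equivariant $G$-bundles of weight $\lambda$ with $\varphi$-equivariant $G_\lambda$-bundles of weight $0$. By descent, the latter are $\varphi$-equivariant $G_\lambda$-bundles on $U_S^{\rm an}$. Pass to the colimit. ∎

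By (H) and Proposition 6, $\mathrm{Bun}^e_{G,F}$ is a small v-stack.

Twisting by the $b_\lambda$ also gives $B_e(G)\cong\bigsqcup_\lambda B(G_\lambda)$, and it commutes with the construction $b\mapsto\mathcal G_b$. Since $\operatorname{Spd}\overline{\mathbb F}_q$ is connected, (H) shows that $b\mapsto\mathcal G_b$ is a bijection onto isomorphism classes. This map does not involve the choice of the $b_\lambda$, so Theorem B(1) follows.

Twisting does not change adjoint bundles, so it preserves semistability. It matches a basic class $b$ of weight $\lambda$ with a basic class $c\in B(G_\lambda)$. It carries $\mathrm{Bun}^{e,b}_{G,F}$ to $\mathrm{Bun}^c_{G_\lambda,F}$, and $(G_\lambda)_c=G_b$. Hence (H) gives Theorem B(2).

### Localization

Pullback along $\ell_v$ and $\operatorname{Spa}F_v\times S\to U_S^{\rm an}$ defines a map $\mathrm{Bun}^e_{G,F}\to\mathrm{Bun}^e_{G,F_v}$, canonical up to isomorphism by (R). We must lift these maps to the restricted product
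$$\Bigl(\prod\nolimits'_v\mathrm{Bun}^e_{G,F_v}\Bigr)(S)=\varinjlim_\Sigma\ \prod_{v\notin\Sigma}\mathrm{Bun}_{G,O_v}(S)\times\prod_{v\in\Sigma}\mathrm{Bun}^e_{G,F_v}(S).$$

This step uses the condition that defines the canonical class of $\mathcal R$ [D25, Proposition 3.21], following [Ka18a, §3.5]. There is a projective system of resolutions by tori
$$1\to P_i\to T_i\to T_i'\to1.$$
Let $\xi$ be a cocycle defining $\mathcal R$. Let $x=(x_v)$ be the adelic cocycle assembled from the images in $P$ of cocycles defining the $\mathcal R_v$. The condition is that
$$\xi-x=dc\tag{5}$$
for a Čech $1$-cochain $c$ of the cover $\overline F\otimes_F\mathbb A_F$ of $\mathbb A_F$, with coefficients in the complex $\varprojlim[T_i\to T_i']$.

The next lemma is the gerbe form of the unramifiedness results in [Taï, Proposition 6.1.1] and [D25, Proposition 4.14].

**Lemma 7.** Fix $i$. For almost all $v$, the morphism $\mathcal R_v\to\mathcal R_i$ factors through an $F_v$-point of $\mathcal R_i$. This point extends, uniquely up to unique isomorphism, to an $O_v$-point of the model.

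*Proof.* The complex of tori resolves $P$. So by (5), the component $c_v$ defines a morphism $\mathcal R_v\to\mathcal R\otimes F_v$ with the prescribed map on bands. By (R), we may take it to be $\ell_v$.

The projection $P\to P_i$ is an element of $P_i^\vee\otimes L$, so it has finite support. Hence, for almost all $v$, the map $P_v\to P_i$ is trivial and $x_v$ vanishes at level $i$. For such $v$, the level-$i$ part of $c_v$ trivializes $\xi$ over $F_v$. This trivialization is the required $F_v$-point.

At level $i$, the cochain $c$ is an adelic point of a group of finite type, so it is integral at almost all $v$. The resolution of $P_i$ also spreads out. Thus $c_v$ trivializes the model over $O_v$ for almost all $v$.

Finally, the isomorphism scheme of two $O_v$-points is finite over $O_v$. So an isomorphism over $F_v$ extends uniquely. ∎

Given $(i,U)$, let $\Sigma$ contain $C\setminus U$ and the exceptional places of Lemma 7. For $v\notin\Sigma$, the lemma gives a $\varphi$-equivariant morphism
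$$\operatorname{Spa}O_v\times S\longrightarrow U_S^{\rm an}\times_U\mathcal R_i.$$
Pullback along it lifts the localization at $v$ to $\mathrm{Bun}_{G,O_v}$. By the uniqueness in Lemma 7, these lifts are compatible with increasing $i$ and shrinking $U$. Their colimit is the map of Theorem B(3). ∎

## References

- [D23] P. Dillery, *Rigid inner forms over local function fields*, Adv. Math. 430 (2023), 109204.
- [D25] P. Dillery, *Rigid inner forms over global function fields*, J. Inst. Math. Jussieu 24 (2025), 2181–2256.
- [D26] P. Dillery, *Moduli of $G$-bundles on rigid gerbes over affine curves*, arXiv:2602.19382.
- [DE] P. Dillery and A. Eteve, *The extended Fargues–Scholze spectral action*, arXiv:2608.02708.
- [Far] L. Fargues, *Sur la gerbe de Kaletha, la courbe et l'ensemble de Kottwitz*, hal-03608672 (2022).
- [Gir] J. Giraud, *Cohomologie non abélienne*, Springer, 1971.
- [Iak] S. Iakovenko, *Representations of the Kottwitz gerbes*, arXiv:2205.06510.
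- [Ka16] T. Kaletha, *Rigid inner forms of real and $p$-adic groups*, Ann. of Math. 184 (2016), 559–632.
- [Ka18a] T. Kaletha, *Global rigid inner forms and multiplicities of discrete automorphic representations*, Invent. Math. 213 (2018), 271–369.
- [Ka18b] T. Kaletha, *Rigid inner forms vs isocrystals*, J. Eur. Math. Soc. 20 (2018), 61–101.
- [Kan] T. Kang, *Central algebraic cohomology of Galois gerbes and its abelianization*, arXiv:2610.01159.
- [Kot] R. Kottwitz, *$B(G)$ for all local and global fields*, arXiv:1401.5728.
- [KT] T. Kaletha and O. Taïbi, *Global rigid inner forms vs isocrystals*, Doc. Math. 28 (2023), 765–826.
- [LH] S. D. Li-Huerta, *Courbes et fibrés vectoriels en théorie de Hodge $z$-adique globale*, with an appendix by P. Dillery, arXiv:2602.04978.
- [SW] P. Scholze and J. Weinstein, *Berkeley Lectures on $p$-adic Geometry*, Princeton University Press, 2020.
- [Taï] O. Taïbi, *Akizuki–Witt maps and Kaletha's global rigid inner forms*, Algebra Number Theory 12 (2018), 833–884.
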